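\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\rest}{{\restriction}}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\cP}{\mathscr P}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
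\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\renewcommand{\thesubsection}{\thesection\Alph{subsection}}

\begin{document}

\title[Countably compact, locally countable spaces]
{Van Douwen's problem on countably compact, locally countable spaces
and $\check I_\theta[\lambda]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular space is called good if it is countably compact and locally
countable. We answer two questions on the sizes of such spaces, the first of
which goes back to van Douwen:
\medskip

\noindent
(Q1) \quad does ZFC give arbitrarily large good spaces, or even one of
cardinality at least $\aleph_\omega$?
\smallskip

\noindent
(Q2) \quad do arbitrarily large good spaces follow from assumptions on
cardinal invariants and cardinal arithmetic alone, without squares?
\medskip

\noindent
The answer to (Q1) is no, even under GCH, relative to infinitely many
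supercompact cardinals. The bound $\aleph_\omega$ is optimal. The answer to
(Q2) is yes: by Shelah's theorem on the reflection of approachable points, the
singular cardinal hypothesis and $\gb=\gc>\aleph_3$ suffice.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent
\S0 \quad Introduction
\smallskip

\S(0A) \quad Background

\S(0B) \quad Results

\S(0C) \quad Quoting definitions and facts
\medskip

\noindent
\S1 \quad On traces
\smallskip

\S(1A) \quad Existence of small generating families (proof of \ref{traces})

\S(1B) \quad Large good spaces exist when $\gb=\gc>\aleph_3$
(proof of \ref{positive})
\medskip

\noindent
\S2 \quad On hitting
\smallskip

\S(2A) \quad A principle which bounds good spaces

\S(2B) \quad From towers to a hitting forcing

\S(2C) \quad Existence of towers

\S(2D) \quad The model (proof of \ref{main})

\section{Introduction}

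\subsection{Background}\
\medskip

All spaces are Hausdorff. Following Juh\'asz, Nagy and Weiss \cite{JNW}, a space
is \emph{good} when it is regular, countably compact and locally countable. It
is \emph{splendid} when, in addition, countable sets have countable closures.
The ordinal $\omega_1$ is the first uncountable example. Van Douwen asked which
cardinalities good spaces can have.

By \cite{JNW} there are splendid spaces of cardinality $\aleph_n$ for all
$n<\omega$ in ZFC, and arbitrarily large ones if $V=L$. Nyikos showed that
squares and a mild cardinal arithmetic assumption are enough for the latter;
see \cite{SS}. The difficulty starts at $\aleph_\omega$, where one must add
limits for the sequences which run through a sum of spaces of sizes
$\aleph_n$, $n<\omega$.

The closest earlier work is that of Juh\'asz, Shelah and Soukup \cite{JSS}. They
proved that Chang's conjecture
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$
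excludes \emph{splendid} spaces of cardinality $\ge\aleph_\omega$. This
hypothesis does not bound good spaces. Indeed it is preserved by ccc forcing,
and by \cite{JSS} adding $\omega_1$ dominating reals produces good spaces of
every size $\lambda^{\aleph_0}$. They also found a model of Martin's axiom and
$\gc>\aleph_{\omega+1}$ with no good space of size exactly
$\aleph_{\omega+1}$, but there a good space of size $\gc$ exists. So it remained
possible that ZFC gives arbitrarily large good spaces, and the problem is
recorded as open in \cite{SS}.

For (Q2) we rely on Shelah's theorem \cite{Sh1008} that approachable points
of cofinality $\aleph_1$ occur stationarily often below points of cofinality
$\aleph_4$ (Fact \ref{shelah}). It is proved by running club guessing along a
chain of elementary submodels, and it is used there to obtain partially free
scales. Related results are due to Sharon and Viale \cite{SV} and to Kojman,
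Milovich and Spadaro \cite{KMS}. We use it to show that, under the singular
cardinal hypothesis, at most $\aleph_3$ earlier pieces of a construction
can obstruct the addition of a limit point. Such an obstruction can be
removed if $\gb>\aleph_3$. For (Q1) we force, together with CH, an obstruction which
no construction can avoid.

\subsection{Results}\
\medskip

The following answers (Q1).

\begin{theorem}\label{main}
If there are infinitely many supercompact cardinals, then there is a forcing
extension satisfying GCH and the following.

\noindent
1) Every good space has cardinality $<\aleph_\omega$.

\noindent
2) Moreover, every locally compact, first countable, countably compact space
has cardinality $<\aleph_\omega$.

\noindent
3) Moreover, if $X$ is first countable and countably compact and each point of
$X$ has a neighbourhood of cardinality $<\aleph_\omega$, then
$|X|<\aleph_\omega$.
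\end{theorem}

In this model the sizes of infinite good spaces are exactly the $\aleph_n$, so
the ZFC examples of \cite{JNW} realize all of them. Next we answer (Q2).

\begin{theorem}\label{positive}
Assume $\gb=\gc>\aleph_3$ and $\lambda=\lambda^{\aleph_0}\ge\gc$. Assume also that
$\mu^{\aleph_0}=\mu^+$ whenever $\gc<\mu<\lambda$ and $\cf(\mu)=\aleph_0$. Then
there is a good space of cardinality $\lambda$.
\end{theorem}

By \ref{main} the requirement ``$>\aleph_3$'' cannot be omitted. The number
$\aleph_3$ comes from the next theorem, where \cite{Sh1008} is applied.

\begin{theorem}\label{traces}
Assume that:
\begin{enumerate}
\item[$(a)$] $\lambda$ is an infinite cardinal, and $\mu^{\aleph_0}=\mu^+$
whenever $\gc<\mu\le\lambda$ and $\cf(\mu)=\aleph_0$;
\item[$(b)$] $\chi>2^\lambda$ is regular, $N\prec(\cH(\chi),\in)$,
$\lambda\in N$ and $\gc+1\subseteq N$;
\item[$(c)$] $S\subseteq\lambda$ is countable (and not necessarily in $N$).
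\end{enumerate}
Then there is $\cC\subseteq N\cap[\lambda]^{\le\aleph_0}$ with
$|\cC|\le\aleph_3$ such that, for every countable $C\in N$, the trace $C\cap S$
is included in a member of $\cC$.
\end{theorem}

\begin{discussion}
1) The two halves are related as follows. Split $S$ into countably many columns,
and consider those traces which are finite in each column. In \S1 a single
function bounds all the relevant traces. In \S2 we make them so far from
bounded that every set with infinitely many infinite columns has infinite
intersection with one of them. However,
\S2 does not formally depend on \S1.

\noindent
2) Some large cardinals are needed in \ref{main}, because GCH and
$\square_{\aleph_\omega}$ give a splendid space of size $\aleph_{\omega+1}$.

\noindent
3) We do not decide whether a good space of size $\gc$ must exist when
$\gc>\aleph_\omega$, nor whether \ref{positive} holds for
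$\gb=\gc\in\{\aleph_2,\aleph_3\}$.
\end{discussion}

\subsection{Quoting definitions and facts}\
\medskip

\begin{notation}
1) $\gc=2^{\aleph_0}$, and $\gb$ is the least size of a subset of
${}^\omega\omega$ which is unbounded modulo finite. $\cH(\chi)$ is the family of
sets hereditarily of size $<\chi$.

\noindent
2) A forcing is a preorder with a largest element, and $q\le p$ means that $q$ is
stronger. It is $\rho$-closed ($\rho$-directed closed) if decreasing sequences
(downward directed sets) of size $<\rho$ have lower bounds.
\end{notation}

\begin{remark}\label{top}
A countable compact space is metrizable and zero-dimensional. Hence each point
of a good space has a countable compact open neighbourhood, and good spaces are
locally compact and first countable. In a first countable space, countably
compact subspaces are closed, and countable sets have closures of size $\le\gc$.
\end{remark}

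\begin{definition}
Let $\lambda>\theta$ be regular, and let
$\bar a=\langle a_\alpha:\alpha<\lambda\rangle$ with
$a_\alpha\in[\alpha]^{<\theta}$.

\noindent
1) An ordinal $\gamma<\lambda$ of cofinality $\theta$ is
\emph{$\bar a$-approachable} when there is an unbounded $u\subseteq\gamma$ of
order type $\theta$ such that $u\cap\alpha=a_\alpha$ for all $\alpha\in u$.

\noindent
2) A set $A\subseteq\{\gamma<\lambda:\cf(\gamma)=\theta\}$ is in
$\check I_\theta[\lambda]$ when, for some such $\bar a$ and some club
$E\subseteq\lambda$, all members of $A\cap E$ are $\bar a$-approachable.
\end{definition}

\begin{fact}[Shelah]\label{shelah}
Let $\lambda>\aleph_4$ be regular. There is $A\in\check I_{\aleph_1}[\lambda]$
such that $A\cap\delta$ is stationary in $\delta$ for all $\delta<\lambda$ of
cofinality $\aleph_4$.

Consequently there are countable sets $a_\alpha\subseteq\alpha$
($\alpha<\lambda$) and a club $E\subseteq\lambda$ such that the
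$\bar a$-approachable ordinals of cofinality $\aleph_1$ are stationary in each
$\delta\in E$ of cofinality $\aleph_4$.
\end{fact}

This is \cite[Theorem 0.1(1)]{Sh1008}, in the numbering of the arXiv version of
June 2012, for $(\theta,\partial,\sigma)=(\aleph_1,\aleph_3,\aleph_4)$. For the
second statement let $E$ be the set of accumulation points of a club witnessing
$A\in\check I_{\aleph_1}[\lambda]$.

\begin{fact}\label{forcing}
1) GCH can be forced while preserving all supercompact cardinals \cite{Me}.

\noindent
2) If $\kappa$ is supercompact, then a forcing of size $\kappa$ makes its
supercompactness indestructible by $\kappa$-directed closed forcing \cite{La}.

\noindent
3) Forcing of size $<\kappa$ preserves the supercompactness of $\kappa$
(L\'evy--Solovay).

\noindent
4) If $\rho$ is regular, $\nu=\nu^{<\rho}>\rho$, and $\bR$ is $\rho$-closed of
size $\le\nu$, then $\bR\times\Coll(\rho,\nu)$ is forcing equivalent to
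$\Coll(\rho,\nu)$; see \cite[\S14]{Cu}.
\end{fact}

\section{On traces}

\subsection{Existence of small generating families}\
\medskip

\begin{claim}\label{matrix}
Let $\mu>\cf(\mu)=\aleph_0$, and let $\langle C_\xi:\xi<\mu^+\rangle$ be
countable subsets of a set $B$. There are sets $B_{\alpha,k}\subseteq B$
$(\alpha<\mu^+,\ k<\omega)$ and a club $E\subseteq\mu^+$ such that:
\begin{enumerate}
\item[$(a)$] $|B_{\alpha,k}|<\mu$;
\item[$(b)$] if $\xi<\alpha$ then $C_\xi\subseteq B_{\alpha,k}$ for some $k$;
\item[$(c)$] for every countable $S$ the set $\{I_\alpha(S):\alpha\in E\}$ has
size $\le\aleph_3$, where
\[
I_\alpha(S)=\{x\subseteq S: x\subseteq B_{\alpha,k}\text{ for some }k<\omega\}.
\]
\end{enumerate}
\end{claim}

\begin{proof}
Take $\bar a,E$ from \ref{shelah} for $\mu^+$, and infinite cardinals $\mu_k$
increasing to $\mu$. Write each $\alpha<\mu^+$ as an increasing union
$\bigcup_k w_{\alpha,k}$ with $|w_{\alpha,k}|\le\mu_k$ and
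$a_\alpha\subseteq w_{\alpha,0}$. By recursion on $\alpha$ put
\[
B_{\alpha,k}=\bigcup\{C_\xi\cup B_{\xi,k}:\xi\in w_{\alpha,k}\}.
\]
These sets increase with $k$, and $|B_{\alpha,k}|\le\mu_k$. Clauses $(a),(b)$
follow, and also:
\begin{enumerate}
\item[$(*)_1$] if $\xi<\alpha$ then $B_{\xi,k}\subseteq B_{\alpha,k}$ for all
large $k$, so $I_\xi(S)\subseteq I_\alpha(S)$;
\item[$(*)_2$] if $\xi\in a_\alpha$ then $B_{\xi,k}\subseteq B_{\alpha,k}$ for
all $k$.
\end{enumerate}

Suppose that $(c)$ fails for $S$. By $(*)_1$ there is an increasing sequence
$\langle\alpha_i:i<\omega_4\rangle$ in $E$ along which $I_{\alpha_i}(S)$
increases strictly. Its supremum is in $E$ and has cofinality $\aleph_4$. Hence
some $\bar a$-approachable $\gamma$ of cofinality $\aleph_1$ is a limit of
$\alpha_i$'s. Let $u\subseteq\gamma$ witness approachability.

By $(*)_2$, for each $k$ the sequence
$\langle S\cap B_{\alpha,k}:\alpha\in u\rangle$ is $\subseteq$-increasing. It has
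length $\omega_1$ and $S$ is countable, so it is eventually constant. Therefore
$I_\alpha(S)$ is constant on a final segment of $u$, and by $(*)_1$ on a final
segment of $\gamma$. This contradicts the choice of the $\alpha_i$.
\end{proof}

\begin{proof}[Proof of \ref{traces}]
For $B\in N$ with $B\subseteq\lambda$ we prove, by induction on $|B|$:
\begin{enumerate}
\item[$\boxplus_B$] there is $\cC\subseteq N\cap[B]^{\le\aleph_0}$ of size
$\le\aleph_3$ such that for every $C\in N\cap[B]^{\le\aleph_0}$ some member of
$\cC$ includes $C\cap S$.
\end{enumerate}
The theorem follows from $\boxplus_\lambda$. In Cases 2 and 3 below we find a
family $\cB$ such that:
\begin{enumerate}
\item[$(*)$] $\cB\subseteq N$ consists of at most $\aleph_3$ subsets of $B$, each
of size $<|B|$, and for every $C\in N\cap[B]^{\le\aleph_0}$ some $B'\in\cB$
includes $C\cap S$.
\end{enumerate}
This suffices. For such $C,B'$ we have $C\cap B'\in N$ and
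$C\cap S=(C\cap B')\cap S$, so the union of witnesses for the $\boxplus_{B'}$,
$B'\in\cB$, is a witness for $\boxplus_B$.
\medskip

\noindent
\underline{Case 1}: $|B|\le\gc$.

The set $[B]^{\le\aleph_0}$ is in $N$ and has size $\le\gc$, so it is included in
$N$. Take $\cC=\{S\cap B\}$.
\medskip

\noindent
\underline{Case 2}: $|B|>\gc$ and $\cf(|B|)>\aleph_0$.

In $N$ write $B$ as the union of an increasing sequence
$\langle B_\alpha:\alpha<\cf(|B|)\rangle$ of smaller sets. Every
$C\in N\cap[B]^{\le\aleph_0}$ is included in some $B_\alpha$ with $\alpha\in N$.
The sets $S\cap B_\alpha$, $\alpha\in N$, form a well ordered chain of subsets of
$S$, so there are only countably many of them. For each of them put one
corresponding $B_\alpha$, $\alpha\in N$, into $\cB$.
\medskip

\noindent
\underline{Case 3}: $|B|=\mu>\gc$ and $\cf(\mu)=\aleph_0$.

In $N$ choose a list $\langle C_\xi:\xi<\mu^+\rangle$ of $[B]^{\le\aleph_0}$, and
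$\langle B_{\alpha,k}\rangle$, $E$ as in \ref{matrix}. If
$C\in N\cap[B]^{\le\aleph_0}$, then $C=C_\xi$ for some $\xi\in N$, and so
$C\cap S\in I_\alpha(S)$ for $\alpha=\min(E\setminus(\xi+1))\in N$. By
\ref{matrix}$(c)$ there is $\Gamma\subseteq E\cap N$ of size $\le\aleph_3$ with
\[
\{I_\alpha(S):\alpha\in\Gamma\}=\{I_\alpha(S):\alpha\in E\cap N\}.
\]
Take $\cB=\{B_{\alpha,k}:\alpha\in\Gamma,\ k<\omega\}$.
\end{proof}

\subsection{Large good spaces exist when $\gb=\gc>\aleph_3$}\
\medskip

The next claim is Milovich's form \cite{Mi} of a method of Davies. We include
the short proof.

\begin{claim}\label{davies}
Suppose that for each $\beta<\alpha$ we have $M_\beta\prec(\cH(\chi),\in)$,
$|M_\beta|=\gc$, $\gc+1\subseteq M_\beta$ and
$\langle M_\xi:\xi<\beta\rangle\in M_\beta$. Then $\alpha$ can be divided into
finitely many nonempty intervals $I$, each satisfying
$\bigcup_{\beta\in I}M_\beta\prec(\cH(\chi),\in)$.
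\end{claim}

\begin{proof}
Write $\alpha=\omega^{e_0}+\dots+\omega^{e_{l-1}}$ with $e_0\ge\dots\ge e_{l-1}$.
Use the intervals $I=[\zeta,\zeta+\omega^{e_i})$, where $\zeta$ is the sum of the
first $i$ terms. Given $\beta_1=\zeta+\xi_1$ and $\beta_2=\zeta+\xi_2$ in $I$, let
$\gamma=\zeta+\xi$, where $\xi$ is the natural sum of $\xi_1$ and $\xi_2$. Then
$\gamma\in I\cap M_\gamma$. Each of $\beta_1,\beta_2$ is obtained by deleting terms
from the normal form of $\gamma$, so it is in $M_\gamma\cap(\gamma+1)$. Hence
$M_{\beta_1}\cup M_{\beta_2}\subseteq M_\gamma$. Thus the union over $I$ is
directed, and so it is elementary.
\end{proof}

Single points will be added as in the constructions of Ostaszewski and of van
Douwen \cite{vD}. The new ingredient is $\boxplus_2$ below, which lets the
construction continue when the space already has more than $\gc$ points.

\begin{proof}[Proof of \ref{positive}]
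Fix a regular $\chi>2^{\lambda^+}$. Since $\cf(\lambda)>\aleph_0$, clause $(a)$ of
\ref{traces} holds for $\lambda^+$. Let $\langle A_\alpha:\alpha<\lambda\rangle$
list the countable subsets of $\lambda\times\gc$, each of them $\lambda$ times.

By recursion we choose models $M_\alpha$ ($\alpha<\lambda$), spaces $X_\alpha$
($\alpha\le\lambda$) and sets $K_x$ such that:
\begin{enumerate}
\item[$\boxplus_1$]
\begin{enumerate}
\item[$(a)$] $M_\alpha\prec(\cH(\chi),\in)$ has size $\gc$, includes $\gc+1$ and is
closed under $\omega$-sequences;
\item[$(b)$] $\lambda$, $A_\alpha$, $\langle M_\beta:\beta<\alpha\rangle$, the
space $X_\alpha$ and $\langle K_x:x\in X_\alpha\rangle$ belong to $M_\alpha$;
\item[$(c)$] the set of points of $X_\alpha$ is $\bigcup_{\beta<\alpha}P_\beta$,
where $P_\beta=[\eta_\beta,\eta_\beta+\gc)$ and
$\eta_\beta=\sup(\lambda^+\cap\bigcup_{\xi<\beta}M_\xi)+1$;
\item[$(d)$] $X_\alpha$ is Hausdorff, $X_\beta$ is an open subspace of it for
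$\beta<\alpha$, and $K_x$ is a countable compact open neighbourhood of $x$ for
$x\in X_\alpha$;
\item[$(e)$] if $x\in P_\alpha$ then $K_x\subseteq M_\alpha$;
\item[$(f)$] $Z_\alpha:=X_{\alpha+1}\cap M_\alpha$ is countably compact.
\end{enumerate}
\end{enumerate}
Note that $P_\alpha\subseteq M_\alpha\cap\lambda^+$, and that $P_\alpha$ is disjoint
from $M_\beta$ for $\beta<\alpha$. At limit stages, here and in the inner
recursion below, we take the union and declare the earlier spaces open.

Given $X_\alpha$, choose $M_\alpha$ as in $(a),(b)$. This determines the set
$Z_\alpha=(X_\alpha\cap M_\alpha)\cup P_\alpha$. List its countably infinite
subsets as $\langle D_i:i<\gc\rangle$, each of them $\gc$ times. We extend the
topology to $Y_i=X_\alpha\cup[\eta_\alpha,\eta_\alpha+i)$ by recursion on
$i\le\gc$, keeping $(d),(e)$. At a stage $i<\gc$ we have:
\begin{enumerate}
\item[$\boxplus_2$] for every countable $S\subseteq Y_i$ there is a family $\cZ$ of
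fewer than $\gc$ countably compact subspaces of $Y_i$ such that, for every
$x\in Y_i$, some member of $\cZ$ includes $S\cap K_x$.
\end{enumerate}
[Why? For the fewer than $\gc$ points $x\in Y_i\setminus X_\alpha$ put $K_x$ into
$\cZ$. If $x\in X_\alpha$ then $K_x\in\bigcup_{\beta<\alpha}M_\beta$, by $(a),(e)$.
Apply \ref{traces} to each of the finitely many models given by \ref{davies}. We
get at most $\aleph_3$ countable sets in $\bigcup_{\beta<\alpha}M_\beta$ such that
every $S\cap K_x$, $x\in X_\alpha$, is included in one of them. For each of these
sets choose $\beta<\alpha$ such that $M_\beta$ includes it, and put
$M_\beta\cap Y_i=Z_\beta$ into $\cZ$. Now use $(f)$ and $\aleph_3<\gc$.]
\smallskip

Let $y=\eta_\alpha+i$. Unless $D_i$ is a closed discrete subset of $Y_i$, add $y$
as an isolated point with $K_y=\{y\}$. Suppose now that $D_i=\{d_n:n<\omega\}$,
listed without repetitions, is closed discrete in $Y_i$. For each $n$ choose a
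decreasing base $\langle L_{n,k}:k<\omega\rangle$ at $d_n$ of compact open
subsets of $K_{d_n}$, with the $L_{n,0}$ pairwise disjoint. Take $\cZ$ from
$\boxplus_2$ for $S=\bigcup_nK_{d_n}$.

Each $Z\in\cZ$ is closed by \ref{top} and contains only finitely many $d_n$. So
there is $f_Z\in{}^\omega\omega$ with $Z\cap L_{n,f_Z(n)}=\emptyset$ for all large
$n$. As $|\cZ|<\gb$, some $f$ eventually dominates every $f_Z$. Put
$L_n=L_{n,f(n)}$. By $\boxplus_2$:
\begin{enumerate}
\item[$\boxplus_3$] for every $x\in Y_i$, the set $K_x$ meets only finitely many
$L_n$.
\end{enumerate}
Give $y$ the basic neighbourhoods $\{y\}\cup\bigcup_{n\ge m}L_n$, $m<\omega$, and let
$K_y$ be the first of them. By $\boxplus_3$ the space $Y_{i+1}$ is Hausdorff. The set
$K_y$ is countable, compact and open, and $d_n\to y$. Also $K_y\subseteq M_\alpha$,
because $K_{d_n}\subseteq M_\alpha$ by $(b)$ or by $(e)$.

Let $X_{\alpha+1}=Y_\gc$. To check $(f)$, let $D\subseteq Z_\alpha$ be countably
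infinite. For some $i$ we have $D=D_i\subseteq Y_i$, so $D$ has an accumulation
point in $X_{\alpha+1}$. If this point is in $P_\alpha$ we are done. Otherwise it
lies in the open subspace $X_\alpha$, and is an accumulation point of
$D\cap X_\alpha$. This set belongs to $M_\alpha$, so by elementarity it has an
accumulation point in $X_\alpha\cap M_\alpha$. The recursion is complete.

The space $X_\lambda$ has size $\lambda$. It is locally countable and locally
compact, hence regular. If $D\subseteq X_\lambda$ is countably infinite, then
$D=\{\eta_\beta+i:(\beta,i)\in A_\alpha\}$ for some $\alpha<\lambda$ with
$A_\alpha\subseteq\alpha\times\gc$. By $(b)$ we get $D\subseteq Z_\alpha$, so $D$ has an
accumulation point. Thus $X_\lambda$ is good.
\end{proof}

\section{On hitting}

\subsection{A principle which bounds good spaces}\
\medskip

\begin{definition}\label{principle}
1) Let $\bar s=\langle s_n:n<\omega\rangle$ be pairwise disjoint countably infinite
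sets. A set $T\subseteq\bigcup_ns_n$ is \emph{$\bar s$-wide} when $T\cap s_n$ is
infinite for infinitely many $n$.

\noindent
2) $\otimes$ is the following statement. For every $k<\omega$ and every
$F:[\omega_\omega]^{\aleph_0}\to[\omega_\omega]^{\le\aleph_k}$ there are pairwise
disjoint $s_n\in[\omega_\omega]^{\aleph_0}$ ($n<\omega$) such that for every
$\bar s$-wide $T$ some $C\in[\omega_\omega]^{\aleph_0}$ satisfies:
\begin{enumerate}
\item[$(a)$] $C\cap T$ is infinite;
\item[$(b)$] $F(C)\cap s_n$ is finite for every $n$.
\end{enumerate}
\end{definition}

\begin{claim}\label{bound}
If $\otimes$ holds and $\gc<\aleph_\omega$, then statements (1)--(3) of \ref{main}
hold.
\end{claim}

\begin{proof}
By \ref{top}, (2) implies (1). By Arhangel'ski\u\i's theorem that first countable
compact spaces have size $\le\gc$, (3) implies (2). So let $X$ be as in (3), and
suppose $|X|\ge\aleph_\omega$. We may assume $\omega_\omega\subseteq X$ as a set.

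For each $k$, the points having a neighbourhood of size $\le\aleph_k$ form an open
set. By countable compactness there is $k$ with $\gc\le\aleph_k$ such that every
$x\in X$ has an open neighbourhood $O_x$ of size $\le\aleph_k$. Put
\[
F(C)=\omega_\omega\cap\bigcup\{O_x:x\in\overline C\}.
\]
Then $C\subseteq F(C)$, and $|F(C)|\le\aleph_k$ by \ref{top}. Take $\bar s$ from
$\otimes$.

Let $z_n$ be an accumulation point of $s_n$, and let $z$ be a cluster point of
$\langle z_n:n<\omega\rangle$. Fix a decreasing open base
$\langle W_i:i<\omega\rangle$ at $z$ with $W_0\subseteq O_z$, and
$n_0<n_1<\cdots$ with $z_{n_i}\in W_i$. Each $W_i\cap s_{n_i}$ is infinite, so
$T=\bigcup_i(W_i\cap s_{n_i})$ is $\bar s$-wide. Take $C$ as in \ref{principle}(2).

Since $C\cap T$ is infinite and each $C\cap s_n$ is finite, $C$ meets infinitely
many $W_i$. Hence $z\in\overline C$. But then $F(C)$ includes the infinite set
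$W_0\cap s_{n_0}$, contrary to $(b)$.
\end{proof}

\subsection{From towers to a hitting forcing}\
\medskip

\begin{definition}\label{hitting}
Let $\bar\lambda=\langle\lambda_n:n<\omega\rangle$ be an increasing sequence of regular
cardinals. Put $\Lambda_n=[\lambda_{n-1},\lambda_n)$, where $\lambda_{-1}=0$. A
forcing is \emph{$\bar\lambda$-hitting} when it forces that there are countably
infinite sets $s_n\subseteq\Lambda_n$ such that:
\begin{enumerate}
\item[$(a)$] $s_n\cap\beta$ is finite for every $\beta<\lambda_n$;
\item[$(b)$] for every $\bar s$-wide $T$ there is $g\in\prod_n\Lambda_n$ \emph{in the
ground model} with $g(n)\in T$ for infinitely many $n$.
\end{enumerate}
\end{definition}

\begin{remark}
Here is the simplest case. Suppose the $\lambda_n$ are measurable, with normal
measures $U_n$ and limit $\mu$. After forcing with $\Coll(\omega,\mu)$, choose $s_n$
almost included in every member of $U_n$. Given a name $\dot T$ for a wide set,
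put $Z_{p,n}=\{\beta<\lambda_n:p\Vdash\beta\notin\dot T\}$. Choose
$g(n)\in\Lambda_n$ outside all those $Z_{p,n}$, $p\in{}^{<\omega}\lambda_{n-1}$, which
are not in $U_n$. If $p$ forces $g(n)\notin\dot T$ for all $n\ge n_0$, then
$Z_{p,n}\in U_n$ for all large $n$, so $p$ forces that $\dot T$ is not wide.

To reach $\aleph_\omega$ we need the $\lambda_n$ to be successor cardinals, so the
ultrafilters must be generic. But then $\dot T$ may depend on them. We therefore
add a finite chain of ultrafilters on each $\lambda_n$, each of which measures the
sets defined from the earlier ones.
\end{remark}

\begin{definition}\label{tower}
Let $\theta<\lambda$ be infinite cardinals, $\lambda$ regular, and $0<K<\omega$. A
\emph{$(\theta,\lambda,K)$-tower} consists of a $K$-step iteration
$\langle\bP^k:k\le K\rangle$, with $\bP^0$ trivial and all iterands forced to be
$\theta^+$-closed, and of $\bP^{k+1}$-names $\dot U^k$ ($k<K$). Writing $G^k$ for
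the generic filter on $\bP^k$, we require the following to be forced:
\begin{enumerate}
\item[$(a)$] $U^k$ is an ultrafilter of the Boolean algebra
$\cP(\lambda)\cap V[G^k]$, and contains the co-bounded sets of this algebra;
\item[$(b)$] $U^0\subseteq U^1\subseteq\dots\subseteq U^{K-1}$;
\item[$(c)$] in $V[G^K]$, any $\le\theta$ members of $U^{K-1}$ have a common point.
\end{enumerate}
\end{definition}

\begin{convention}
A condition of $\bP^K$ is a sequence of $K$ names, each forced by the trivial
condition to lie in the corresponding iterand. Every such name is allowed, up to
forced equality, so $\bP^K$ is $\theta^+$-closed. For $x\in\bP^K$ let
$\pi_k(x)$ be the sequence of the first $k$ entries of $x$, with $\pi_k(x)=x$ if
$k\ge K$.
\end{convention}

\begin{claim}\label{fusion}
If (A) then (B), where:
\begin{enumerate}
\item[$(A)$]
\begin{enumerate}
\item[$(a)$] $\theta_0<\lambda_0\le\theta_1<\lambda_1\le\cdots$ are infinite
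cardinals whose supremum $\mu$ is a strong limit;
\item[$(b)$] for each $n$, $\langle\bP^k_n:k\le n+1\rangle$ and
$\langle\dot U^k_n:k\le n\rangle$ form a $(\theta_n,\lambda_n,n+1)$-tower;
\item[$(c)$] $\bP_n:=\bP_n^{n+1}$ has size $\le\theta_{n+1}$;
\end{enumerate}
\item[$(B)$] there is a $\bar\lambda$-hitting forcing.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{Stage A}: the forcing.

For $J\subseteq\omega$ and $b,b'\in\prod_{n\in J}\bP_n$ write $b'\le^*b$ when
$b'_n\le b_n$ for all $n\in J$. For $m<\omega$ write $b'\le_mb$ when:
\begin{enumerate}
\item[$\bullet$] $\pi_m(b'_n)\le\pi_m(b_n)$ for all $n\in J$, and
\item[$\bullet$] for every $k$, we have $\pi_k(b'_n)\le\pi_k(b_n)$ for all but
finitely many $n\in J$.
\end{enumerate}
These relations are transitive, and
$b'\le^*b\Rightarrow b'\le_{m+1}b\Rightarrow b'\le_mb$.
\begin{enumerate}
\item[$\boxplus_1$] If $b'\le_mb$, then there is $b''\le^*b$ with $b''\le_mb'$.
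\end{enumerate}
[Why? Let $k_n\le n+1$ be maximal with $\pi_{k_n}(b'_n)\le\pi_{k_n}(b_n)$. Let $b''_n$
consist of the first $k_n$ entries of $b'_n$, followed by the remaining entries of
$b_n$. Then $b''_n\le b_n$. Since $k_n\ge\min\{m,n+1\}$ and $k_n$ tends to
infinity, $b''\le_mb'$.]
\smallskip

Let $\bQ$ be the set of triples $(m,b,p)$ with $m<\omega$,
$b\in\prod_{n<\omega}\bP_n$ and $p\in{}^{<\omega}\mu$, preordered by
\[
(m',b',p')\le(m,b,p)\quad\text{iff}\quad m'\ge m,\ \ b'\le_mb\ \text{ and }\
p'\supseteq p.
\]
The conditions with $m>n$ form a dense open set. On this set the map
$(m,b,p)\mapsto b_n$ is a projection onto $\bP_n$: it preserves order, and replacing
$b_n$ by a stronger condition gives an extension in $\bQ$. So a generic
$G\subseteq\bQ$ induces generic filters $G^k_n\subseteq\bP^k_n$ and the ultrafilters
$U^k_n$. Note that if $(m,b,p)\in G$ and $m\le n+1$, then $\pi_m(b_n)\in G^m_n$.

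In $V[G]$ the ordinal $\mu$ is countable. In $V$ there are fewer than $\mu$ nice
$\bP_n$-names for subsets of $\lambda_n$, so $U^n_n$ is countable in $V[G]$. Hence
there is an infinite $s_n\subseteq\Lambda_n$ which is almost included in every
member of $U^n_n$. Fix names $\dot s_n$ for such sets. Clause \ref{hitting}$(a)$
follows from \ref{tower}$(a)$.

For clause \ref{hitting}$(b)$, let $(m^0,b^0,p^0)$ force that $\dot T$ is
$\bar s$-wide. We shall find $b^*\le^*b^0$ and $g\in\prod_n\Lambda_n$ such that
$(m^0,b^*,p^0)$ forces that $g(n)\in\dot T$ for infinitely many $n$. By density
this is enough.
\medskip

\noindent
\underline{Stage B}: the choice of $b^*$ and $g$.

Put $u^{-1}=b^0$. By recursion on $n$ we choose $u^n\in\prod_{i>n}\bP_i$,
$b^*_n\in\bP_n$ and $g(n)\in\Lambda_n$, with
\[
u^n\le^*u^{n-1}\rest(n,\omega)\quad\text{and}\quad b^*_n\le u^{n-1}_n.
\]
Let $\Sigma_n$ be the set of triples $\sigma=(m,r,p)$ with $m\le n$,
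$r\in\prod_{i<n}\bP_i$ and $p\in{}^{<\omega}\theta_n$. Then $|\Sigma_n|\le\theta_n$.
For such $\sigma$, and for $x\in\bP_n$ and $u\in\prod_{i>n}\bP_i$, let
\[
q(\sigma,x,u)=(m,\ r^\frown\langle x\rangle^\frown u,\ p)\in\bQ.
\]
We first choose $u^n$ so that:
\begin{enumerate}
\item[$\boxplus_2$] if $\sigma=(m,r,p)\in\Sigma_n$, $x\in\bP_n$, $\beta<\lambda_n$, and
$q(\sigma,x,u)\Vdash\beta\notin\dot T$ for some $u\le_mu^n$, then
$q(\sigma,x,u^n)\Vdash\beta\notin\dot T$.
\end{enumerate}
[Why can we? There are at most $\theta_{n+1}$ triples $(\sigma,x,\beta)$, and
$(\prod_{i>n}\bP_i,\le^*)$ is $\theta_{n+1}^+$-closed. Go through the triples, building
a $\le^*$-decreasing sequence below $u^{n-1}\rest(n,\omega)$. At each triple pass to
some $u$ with $q(\sigma,x,u)\Vdash\beta\notin\dot T$, if this is possible. A lower
bound $u^n$ of the sequence satisfies $\boxplus_2$ with $\le^*$ in place of $\le_m$.
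Now if $u\le_mu^n$, then $\boxplus_1$ gives $u''\le^*u^n$ with
$q(\sigma,x,u'')\le q(\sigma,x,u)$. So $\boxplus_2$ holds.]
\smallskip

For $\sigma=(m,r,p)\in\Sigma_n$ let $\dot Z_\sigma$ be the $\bP^m_n$-name for the set
\[
\{\beta<\lambda_n:\text{ for some }x\in\bP_n,\ \ \pi_m(x)\in G^m_n
\text{ and }q(\sigma,x,u^n)\Vdash_\bQ\beta\notin\dot T\},
\]
where $\Vdash_\bQ$ is computed in $V$. We now choose $b^*_n$ and $g(n)$ so that:
\begin{enumerate}
\item[$\boxplus_3$] for every $\sigma=(m,r,p)\in\Sigma_n$, at least one of the
following holds:
\begin{enumerate}
\item[$(\alpha)$] $\pi_m(b^*_n)\Vdash g(n)\notin\dot Z_\sigma$;
\item[$(\beta)$] $\pi_{m+1}(b^*_n)\Vdash\dot Z_\sigma\in\dot U^m_n$.
\end{enumerate}
\end{enumerate}
[Why can we? As $\bP_n$ is $\theta_n^+$-closed, some $y\le u^{n-1}_n$ decides
``$\dot Z_\sigma\in\dot U^m_n$'' for all $\sigma=(m,r,p)\in\Sigma_n$. Let $\Sigma'$ be
the set of $\sigma$ for which the decision is negative. By \ref{tower}$(a),(b)$, $y$
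forces that $\Lambda_n$ and the sets $\lambda_n\setminus\dot Z_\sigma$,
$\sigma\in\Sigma'$, belong to $\dot U^n_n$. By \ref{tower}$(c)$ some $b^*_n\le y$
forces an ordinal $g(n)$ into all these sets. The statement
``$g(n)\notin\dot Z_\sigma$'' depends only on $G^m_n$, and
``$\dot Z_\sigma\in\dot U^m_n$'' only on $G^{m+1}_n$. Hence $(\alpha)$ holds for
$\sigma\in\Sigma'$ and $(\beta)$ for the other $\sigma$.]
\smallskip

At the end we have $b^*\le^*b^0$, and $b^*\rest(n,\omega)\le^*u^n$ for every $n$.
\medskip

\noindent
\underline{Stage C}: $b^*$ and $g$ are as required.

Otherwise there are $q=(m,b,p)\le(m^0,b^*,p^0)$ and $n_0$ such that
$q\Vdash g(n)\notin\dot T$ for all $n\ge n_0$. Increasing $n_0$, we may assume that
$m\le n_0$, that $p\in{}^{<\omega}\theta_{n_0}$, and that
\begin{enumerate}
\item[$(*)_1$] $\pi_{m+1}(b_n)\le\pi_{m+1}(b^*_n)$ for all $n\ge n_0$.
\end{enumerate}
Let $G$ be generic with $(m+1,b,p)\in G$, so $q\in G$. Fix $n\ge n_0$. We show that
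$T\cap s_n$ is finite, which contradicts the wideness of $T$.

Let $\sigma=(m,b\rest n,p)\in\Sigma_n$, so that $q=q(\sigma,b_n,b\rest(n,\omega))$. From
$(*)_1$, $b\le_{m^0}b^*$ and $b^*\rest(n,\omega)\le^*u^n$ we get
\begin{enumerate}
\item[$(*)_2$] $b\rest(n,\omega)\le_mu^n$.
\end{enumerate}
By $\boxplus_2$ it follows that $q(\sigma,b_n,u^n)\Vdash g(n)\notin\dot T$. Hence
$\pi_m(b_n)\Vdash g(n)\in\dot Z_\sigma$. By $(*)_1$, clause $\boxplus_3(\alpha)$ fails
for $\sigma$, so $\boxplus_3(\beta)$ holds. As $\pi_{m+1}(b_n)\in G^{m+1}_n$, another
use of $(*)_1$ gives $Z_\sigma\in U^m_n\subseteq U^n_n$. Thus
\begin{enumerate}
\item[$(*)_3$] $s_n\setminus Z_\sigma$ is finite.
\end{enumerate}
It remains to see that
\begin{enumerate}
\item[$(*)_4$] $Z_\sigma\cap T=\emptyset$.
\end{enumerate}
[Why? Let $x$ witness $\beta\in Z_\sigma$. Since $\pi_m(x)\in G^m_n$, there is
$q'=(m',b',p')\in G$ with $q'\le q$, $m'>n$ and $\pi_m(b'_n)\le\pi_m(x)$. For $i<n$ we
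have $\pi_m(b'_i)\le\pi_m(b_i)$. Also
$b'\rest(n,\omega)\le_mb\rest(n,\omega)\le_mu^n$ by $(*)_2$. Together these give
$q'\le q(\sigma,x,u^n)$, and the latter condition forces $\beta\notin\dot T$.]
\end{proof}

\subsection{Existence of towers}\
\medskip

\begin{convention}\label{ground}
Let $\kappa=\kappa_0<\kappa_1<\cdots$ be supercompact, with limit $\mu$. By
\ref{forcing}(1)--(3) pass to a model $V_0$ in which they are all supercompact, GCH
holds from $\kappa$ on, and $\kappa$ is indestructible by $\kappa$-directed closed
forcing. From now on $V$ is the extension of $V_0$ by the full support iteration of
the collapses $\Coll(\kappa_n,<\kappa_{n+1})$, $n<\omega$.

This iteration is $\kappa$-directed closed and has size $\mu^+$. So in $V$ the
cardinal $\kappa$ is supercompact, $\kappa_n=\kappa^{+n}$,
$\mu=\kappa^{+\omega}$, and GCH holds from $\kappa$ on. (For $2^\mu$, note that $\mu$
is a strong limit and no $\omega$-sequences were added.)
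\end{convention}

The first part of the next proof is the standard argument that each $\kappa_n$,
$n\ge1$, is generically supercompact in an indestructible way; compare
\cite{Sh351} and \cite{Cu}.

\begin{claim}\label{extend}
Let $n\ge1$, and let $W$ be an extension of $V$ by a $\kappa_n$-directed closed
forcing. In $W$, let $\cF$ be a $\kappa_n$-complete proper filter on an ordinal
$\lambda\ge\kappa_n$. Then in $W$ there is a $\kappa_{n-1}$-directed closed forcing of
size $\le2^{|\lambda|}$ which adds an ultrafilter $U\supseteq\cF$ of
$\cP(\lambda)\cap W$, closed under intersections of fewer than $\kappa_{n-1}$ members.
\end{claim}

\begin{proof}
Put $\rho=\kappa_{n-1}$. Let $V_1$ be the extension of $V_0$ by the first $n-1$
collapses; there $\kappa_n$ is supercompact. We have $W=V_1[H_0][H_1]$, where $H_0$ is
generic for $\bC=\Coll(\rho,<\kappa_n)$ and $H_1$ is generic for a forcing $\bR$
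which is $\kappa_n$-directed closed in $V_1[H_0]$. Here $\bR$ consists of the
remaining collapses followed by the given forcing.

In $V_1$ choose $\nu=\nu^{<\kappa_n}$ larger than $(2^{|\lambda|})^W$, with
$\bC*\dot\bR\in\cH(\nu)$. Choose $j:V_1\to M$ with critical point $\kappa_n$,
$j(\kappa_n)>\nu$ and ${}^\nu M\subseteq M$. Then $j(\bC)=\bC\times\bC'$, where $\bC'$ is
$\rho$-directed closed and has $\Coll(\rho,\nu)$ as a factor. By \ref{forcing}(4),
$\bR\times\bC'$ is equivalent to $\bC'$ in $M[H_0]$.

Let $H'$ be $\bC'$-generic over $W$. Then $M[H_0][H_1][H']=M[\hat H]$ for some
$\hat H$ which is $j(\bC)$-generic over $M$ and satisfies $\hat H\cap\bC=H_0$. So $j$
lifts to $j:V_1[H_0]\to M[\hat H]$. The set $j[H_1]$ is in $M[\hat H]$, is directed,
and has size $<j(\kappa_n)$ there. Hence it has a lower bound $r^*\in j(\bR)$.

Every sequence of ordinals of length $<\rho$ in $W[H']$ lies in $V_1$, hence in $M$.
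So $M[\hat H]$ is closed under sequences of length $<\rho$ in $W[H']$, and $j(\bR)$ is
$\rho$-directed closed in $W[H']$. Therefore $\bS$, the forcing $\bC'$ followed by
$j(\bR)$ below $r^*$, is $\rho$-directed closed in $W$. After forcing with $\bS$ we
can lift $j$ to $j:W\to M^*$.

By the closure of $M$ and the choice of $\nu$, the set $j[\cF]$ is in $M^*$ and has size
$<j(\kappa_n)$ there. As $j(\cF)$ is $j(\kappa_n)$-complete, there is
$\xi\in\bigcap j[\cF]$. Then
\[
U'=\{A\in\cP(\lambda)\cap W:\xi\in j(A)\}
\]
is an ultrafilter extending $\cF$. It is closed under intersections of sequences from
$W$ of length $<\kappa_n$. Let $\dot U'\in W$ be an $\bS$-name for it.

Finally we reduce the size, working in $W$. Since
$(2^{|\lambda|})^{<\rho}=2^{|\lambda|}$, there is $\bS_0\subseteq\bS$ of size
$\le2^{|\lambda|}$ which contains:
\begin{enumerate}
\item[$\bullet$] the trivial condition, and a lower bound for each directed subset of
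$\bS_0$ of size $<\rho$;
\item[$\bullet$] for each $s\in\bS_0$ and $A\subseteq\lambda$, an extension of $s$
deciding ``$A\in\dot U'$''.
\end{enumerate}
For a generic $G_0\subseteq\bS_0$ let $U$ be the set of $A\in\cP(\lambda)\cap W$ such
that $s\Vdash_\bS A\in\dot U'$ for some $s\in G_0$. This is an ultrafilter extending
$\cF$. A sequence of fewer than $\rho$ members of $U$ lies in $W$, and the conditions
deciding all its terms are dense in $\bS_0$. So a single $s\in G_0$ forces all the
terms, and hence their intersection, into $\dot U'$. Thus $\bS_0$ is as required.
\end{proof}

\begin{claim}\label{exists}
In $V$ the following hold.

\noindent
1) For $i<\omega$ and $0<K<\omega$ there is a $(\kappa_i,\kappa_{i+K+1},K)$-tower with
$|\bP^K|<\mu$.

\noindent
2) For some increasing sequence $\bar\lambda$ of regular cardinals in $(\kappa,\mu)$
there is a $\bar\lambda$-hitting forcing.
\end{claim}

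\begin{proof}
1) Put $l=i+K+1$ and $\lambda=\kappa_l$. By recursion on $k\le K$ we choose a
$\kappa_{l-k}$-directed closed $\bP^k$ of size $<\mu$, and in $V[G^k]$ a
$\kappa_{l-k}$-complete proper filter $\cF^k$ on $\lambda$. Let $\cF^0$ be the filter of
co-bounded sets.

For $k<K$ apply \ref{extend} in $V[G^k]$ with $n=l-k$ and $\cF=\cF^k$. This gives the
next iterand and $U^k$. Let $\cF^{k+1}$ be the filter generated by $U^k$ in
$V[G^{k+1}]$. The iterand has size at most $(2^{|\bP^k|\cdot\lambda})^V<\mu$. Since
$\mu$ is a strong limit, we may take $|\bP^{k+1}|<\mu$. Finally
$\kappa_{l-K}=\kappa_i^+$, so all the demands of \ref{tower} are met.

\noindent
2) Put $\theta_0=\kappa$. Given $\theta_n\in[\kappa,\mu)$, take a
$(\theta_n,\lambda_n,n+1)$-tower from part (1), and let
$\theta_{n+1}=\lambda_n+|\bP_n|<\mu$. Now apply \ref{fusion}.
\end{proof}

\subsection{The model}\
\medskip

A hitting forcing is now reflected below $\kappa$ and used there. Collapsing a
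reflected copy of $\kappa^{+\omega}$ is how Shelah \cite{Sh108} obtained a stationary
set of non-approachable points of cofinality $\aleph_1$ in $\aleph_{\omega+1}$.
Selecting the copy by an argument by contradiction is also a known device; see for
example Hayut \cite{Ha}.

\begin{proof}[Proof of \ref{main}]
Work in the model $V$ of \ref{ground}. Fix $\bar\lambda$ and a $\bar\lambda$-hitting
forcing $\bQ^*$ from \ref{exists}(2). Note that $\lambda_n>\kappa^{+n}$.

For each forcing $\bQ\in V_\kappa$ let $\bR_\bQ$ be $\bQ$ followed by
$\Coll(\omega_1,\kappa)$, as computed in the extension by $\bQ$. It has size $\kappa$,
and it forces $|\kappa|=2^{\aleph_0}=\aleph_1$. Hence it forces $\kappa^+=\aleph_2$,
$\mu=\aleph_\omega$ and GCH. By \ref{bound} it is enough to show that some $\bR_\bQ$
forces $\otimes$.

Suppose not. For each $\bQ\in V_\kappa$ choose $r_\bQ\in\bR_\bQ$, $k_\bQ<\omega$ and a
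name $\dot F_\bQ$ such that $r_\bQ$ forces that $(k_\bQ,\dot F_\bQ)$ is a
counterexample to $\otimes$. For $g\in\prod_n\Lambda_n$ put
\[
Y_\bQ(g)=\{\beta<\mu:\text{ some }r\le r_\bQ\text{ forces }
\beta\in\dot F_\bQ(\Rang(g))\}.
\]
Since $|\bR_\bQ|=\kappa$, this set has size $\le\kappa^{+k_\bQ}$. As $|V_\kappa|=\kappa$
and $\lambda_n$ is regular,
\[
h(g,n):=\sup\Bigl(\lambda_n\cap\bigcup\{Y_\bQ(g):\bQ\in V_\kappa,\ k_\bQ\le n\}\Bigr)
<\lambda_n.
\]
\begin{enumerate}
\item[$\boxplus$] There are $\bQ$, $\bar\lambda'$, $\mu'$ and $e$ such that, with
$\Lambda'_n$ the intervals of $\bar\lambda'$:
\begin{enumerate}
\item[$(a)$] $\bar\lambda'$ is an increasing $\omega$-sequence of regular cardinals with
limit $\mu'<\kappa$, and $\bQ\in V_\kappa$ is $\bar\lambda'$-hitting;
\item[$(b)$] $e:\mu'\to\mu$ is strictly increasing, and
$e[\Lambda'_n]\subseteq\Lambda_n$ for all $n$;
\item[$(c)$] $h(e\circ g,n)<\sup e[\Lambda'_n]$ for all $g\in\prod_i\Lambda'_i$ and
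all $n$.
\end{enumerate}
\end{enumerate}
[Why? Let $\chi$ be a strong limit cardinal above $\mu$ and above the rank of $\bQ^*$.
Take $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\chi$, $V_\chi\subseteq M$ and
${}^\mu M\subseteq M$. The statement that $\bQ^*$ is $\bar\lambda$-hitting involves
only nice names for subsets of $\mu$ and members of $\prod_n\Lambda_n$, so it holds in
$M$. For $g\in\prod_n\Lambda_n$ we have $j\circ g=j(g)$, and therefore
\[
j(h)(j\circ g,n)=j(h(g,n))<\sup j[\Lambda_n].
\]
So in $M$ the objects $\bQ^*,\bar\lambda,\mu,j\rest\mu$ witness $\boxplus$ for the
parameters $j(\kappa)$, $j(\bar\lambda)$, $j(\mu)$, $j(h)$. Now use elementarity.]
\smallskip

Fix such objects and force with $\bR_\bQ$ below $r_\bQ$. Let $F$ be the value of
$\dot F_\bQ$. In the intermediate extension by $\bQ$ take
$\bar s'=\langle s'_n:n<\omega\rangle$ as in \ref{hitting}. Put $s_n=e[s'_n]$ and
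$\bar s=\langle s_n:n\ge k_\bQ\rangle$. We check that $\bar s$, reindexed by $\omega$,
is as demanded in \ref{principle}(2) for $F$. This contradicts the choice of $r_\bQ$.

Let $T$ be $\bar s$-wide. Then $e^{-1}[T]$ is $\bar s'$-wide. It is a countable set of
ordinals, so it lies in the extension by $\bQ$, the second step being
$\aleph_1$-closed. Hence there is $g\in V\cap\prod_n\Lambda'_n$ with $e(g(n))\in T$ for
infinitely many $n$. Put $C=\Rang(e\circ g)$. As $e\circ g$ is one-to-one, $C\cap T$ is
infinite.

Lastly, $F(C)\subseteq Y_\bQ(e\circ g)$. Let $n\ge k_\bQ$. By $\boxplus(c)$ there is
$\beta\in\Lambda'_n$ with $h(e\circ g,n)<e(\beta)$. Then
$F(C)\cap\lambda_n\subseteq e(\beta)$, so
\[
F(C)\cap s_n\subseteq e[s'_n\cap\beta].
\]
This set is finite by \ref{hitting}$(a)$, as required.
\end{proof}

\begin{thebibliography}{Sh1008}

\bibitem[Cu]{Cu} J. Cummings, \emph{Iterated forcing and elementary embeddings},
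Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem[vD]{vD} E. K. van Douwen, \emph{The integers and topology}, Handbook of
Set-Theoretic Topology, North-Holland, 1984, 111--167.

\bibitem[Ha]{Ha} Y. Hayut, \emph{Magidor--Malitz reflection}, Arch. Math. Logic
\textbf{56} (2017), 253--272.

\bibitem[JNW]{JNW} I. Juh\'asz, Zs. Nagy and W. Weiss, \emph{On countably compact,
locally countable spaces}, Period. Math. Hungar. \textbf{10} (1979), 193--206.

\bibitem[JSS]{JSS} I. Juh\'asz, S. Shelah and L. Soukup, \emph{More on countably
compact, locally countable spaces}, Israel J. Math. \textbf{62} (1988), 302--310.

\bibitem[KMS]{KMS} M. Kojman, D. Milovich and S. Spadaro, \emph{Noetherian type in
topological products}, Israel J. Math. \textbf{202} (2014), 195--225;
arXiv:1012.3966.

\bibitem[La]{La} R. Laver, \emph{Making the supercompactness of $\kappa$
indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29}
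(1978), 385--388.

\bibitem[Me]{Me} T. K. Menas, \emph{Consistency results concerning
supercompactness}, Trans. Amer. Math. Soc. \textbf{223} (1976), 61--91.

\bibitem[Mi]{Mi} D. Milovich, \emph{Noetherian types of homogeneous compacta and
dyadic compacta}, Topology Appl. \textbf{156} (2008), 443--464.

\bibitem[SV]{SV} A. Sharon and M. Viale, \emph{Some consequences of reflection on
the approachability ideal}, Trans. Amer. Math. Soc. \textbf{362} (2010),
4201--4212.

\bibitem[Sh108]{Sh108} S. Shelah, \emph{On successors of singular cardinals}, Logic
Colloquium '78, North-Holland, 1979, 357--380.

\bibitem[Sh351]{Sh351} S. Shelah, \emph{Reflecting stationary sets and successors
of singular cardinals}, Arch. Math. Logic \textbf{31} (1991), 25--53.

\bibitem[Sh1008]{Sh1008} S. Shelah, \emph{Non-reflection of the bad set for
$\check I_\theta[\lambda]$ and pcf}, Acta Math. Hungar. \textbf{141} (2013), 11--35.

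\bibitem[SS]{SS} D. T. Soukup and L. Soukup, \emph{Infinite combinatorics plain and
simple}, J. Symb. Log. \textbf{83} (2018), 1247--1281; arXiv:1705.06195.

\end{thebibliography}

\end{document}
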